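# Homological Poisson reduction from one linear equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stasheff proved that the reduction of a Poisson algebra by any first class ideal is the degree zero cohomology of a differential graded Poisson algebra built on a Tate resolution. We show that, for a tautological choice of ghosts, the master equation $\{Q,Q\}=0$ reduces to one invertible *linear* equation. A short use of the Jacobi identity then gives the charge, the resolution and the cohomology together. Two further paragraphs treat an arbitrary prescribed resolution. No obstruction theory, spectral sequence or finiteness hypothesis is used.

## 1. The theorem

Let $P$ be a unital Poisson algebra over a field $k$ of characteristic $0$. Let $I\subset P$ be a *first class* ideal, meaning $\{I,I\}\subset I$, and put $A=P/I$. The reduced Poisson algebra is
$$A^I=\{f\in P:\{I,f\}\subset I\}/I .$$
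The Rinehart complex [Ri] is the differential graded (dg) algebra $R=\mathrm{Alt}_A(I/I^2,A)$, with
$$
(d_R\omega)(f_0,\dots,f_q)=\sum_i(-1)^i\{f_i,\omega(\dots\hat f_i\dots)\}+\sum_{i<j}(-1)^{i+j}\omega(\{f_i,f_j\},\dots\hat f_i\dots\hat f_j\dots).\tag{1}
$$

Let $\Psi$ be a vector space graded in negative degrees, and let $\Lambda\Psi$ be the free graded commutative algebra on it. Put
$$K=P\otimes\Lambda\Psi,\qquad N=I\oplus K^{<0},\qquad\text{so that }K/N=A.$$
A *Tate resolution* [Ta] is such a $K$ with a $P$-linear derivation $\delta$ of degree $1$ such that $\delta^2=0$, $\delta K\subset N$, and $(N,\delta)$ is acyclic. Using graded Hom, put
$$X=\mathrm{Hom}_k(\Lambda\Psi,K),\qquad C=\mathrm{Hom}_k(\Lambda\Psi,A),$$
and let $\pi:X\to C$ be the projection. The algebra $X$ is Stasheff's $(\Lambda\Psi)^*\otimes P\otimes\Lambda\Psi$. Its bracket is recalled in §2.

**Theorem.** *In each of the following situations there is an element $Q\in X^1$ with $\{Q,Q\}=0$.*

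- **(A)** *$(K,\delta)$ is the canonical Tate resolution that §3 attaches to every pair $(P,I)$. Here $Q$ is also canonical.*
- **(B)** *$(K,\delta)$ is any prescribed Tate resolution of $P/I$.*

*In both, $\partial=\{Q,\cdot\}$ has these properties.*

1. *$(X,\partial)$ is a dg Poisson algebra, and $\partial=\delta+{}$terms raising the ghost degree.*
2. *$\partial$ descends to a differential $d$ on $C$, and $\pi$ is a quasi-isomorphism of dg algebras. We have $H^{<0}(X)=0$, and $\pi$ induces an isomorphism of Poisson algebras $H^0(X)\cong A^I$.*
3. *$(R,d_R)$ embeds as a dg subalgebra of $(C,d)$ with the same $H^0$. There is a chain map $X\to R$ that equals $\pi$ in degree $0$ and induces the isomorphism in 2.*
4. *If $I$ is regular and $K$ is its Koszul resolution (that is, $\Psi=\Psi^{-1}$), then $R=C$. Hence $\pi:X\to R$ is a quasi-isomorphism of dg algebras.*

These are Theorems 4.1 and 4.2 of [St], together with the "no-ghost theorem" stated there. Parts 1 and 3 make precise the formula "$\partial=\delta+d+{}$higher terms". One phrase in [St] needs correcting: the map $X\to R$ is called a map of dg Poisson algebras. Section 6 shows that it is Poisson only on cohomology, and that for non-regular $I$ it cannot in general be multiplicative on cochains.

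### Previous proofs

The construction is due to Batalin, Fradkin and Vilkovisky [BV, BF]. The standard proof [FHST, HT, St] first builds a resolution. It then corrects $Q$ order by order, showing that each obstruction vanishes, and finally computes the cohomology by a separate argument. Smooth versions are in [He, Sc], and an abstract form of the induction is in [LTV, Appendix B].

Müller-Lennert [ML], using techniques of Felder and Kazhdan [FK], gives a detailed proof for Noetherian $P$. It uses a contracting homotopy, several filtration estimates for the bracket, and an induction carrying three conditions.

The most direct earlier construction I know is Bratchikov's [Br], for finitely reducible constraints satisfying regularity conditions. He builds a generalized inverse of $\delta$ and iterates a nonlinear equation. He then removes the remaining error with the Jacobi identity, as in Fedosov's argument [Fe]. He quotes the identification of $H^0$ from [FHST].

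### What is new

These proofs fix the resolution first, and so face a quadratic equation. In §3 we instead take $\Psi$ to be a shifted copy of $N$ itself. The equation becomes linear, and its solution is
$$Q=\tau-\tfrac12\,T^{-1}\{\tau,\tau\}.$$
Here $\tau$ is a tautological element and $T=\{\tau,\cdot\}$ is a triangular linear bijection. Lemma 3 proves both the master equation and the acyclicity of $\ker\pi$. Even the existence of a Tate resolution comes out as a consequence. I have not found this construction in the literature.

The canonical $\Psi$ is very large. To cover every resolution, including the Koszul complex, §4 proves (B) from the same two preliminary lemmas. There the equation stays quadratic and the final step is the Fedosov–Bratchikov one. The gain in §4 is economy: it needs no homotopy operator and no estimate beyond Lemma 1, and one bijection gives both the master equation and the acyclicity.

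Three other ingredients have precedents. The filtration is that of [FK, ML], and the subalgebra $\ker\pi$ appears in [Br]. The recursion defining $\Psi$ resembles the tree-indexed resolutions of [HLS]. The shape "constraints plus a vector field in the ghosts" is that of the charge of a Lie algebra action [KS].

## 2. The algebra $X$ and two lemmas

Choose a homogeneous basis $b_a$ of $\Psi$ (the antighosts). Introduce dual variables $c^a$ (the ghosts) of degree $|c^a|=-|b_a|\ge1$. An element of $X^n$ is an arbitrary formal sum
$$x=\sum_M x_M M,\qquad x_M\in K^{\,n-|M|},$$
over the monomials $M$ in the ghosts. For a graded subspace $U\subset K$, write $U[[c]]\subset X$ for the series with all coefficients in $U$.

The graded Poisson bracket extends that of $P$ by $\{c^a,b_a\}=1$. All other pairs of these variables have bracket zero, and all the variables Poisson commute with $P$.

Products and brackets of series are computed term by term. This makes sense in any dimension, because a monomial has finitely many divisors and each coefficient contains finitely many antighosts. For the same reason, with one argument fixed, each coefficient of the result depends on finitely many coefficients of the other argument. The Poisson identities therefore pass from finite sums to series, one argument at a time. For odd $x,y$ we use them in the form
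$$\{x,y\}=\{y,x\},\qquad \{x,\{x,x\}\}=0,\qquad \{x,\{x,\cdot\}\}=\tfrac12\{\{x,x\},\cdot\}.$$

Put $J=N[[c]]=\ker\pi$. Each term of an element of $J$ is a sum of multiples of elements of $I+\Psi$. Since $I$ is first class, $I+\Psi$ is closed under the bracket. The Leibniz rule gives
$$\{J,J\}\subset J.$$

Call the ghost degree $|M|$ the *weight* of the term $x_MM$. Let $F_p$ consist of the series whose terms all have weight at least $p$. Then $X/F_1=K$. Also $X^n\subset F_n$ for $n\ge0$, because $K$ has no positive degrees.

For $S\in X^1$, let $\delta_S$ be the $P$-linear derivation of $K$ that sends $b_a$ to the coefficient of $c^a$ in $S$. It acts on series coefficientwise.

**Lemma 1.** *If $S\in X^1$ and $x\in F_p$, then $\{S,x\}\equiv\delta_Sx \pmod{F_{p+1}}$.*

*Proof.* The derivation $\{S,\cdot\}-\delta_S$ sends $b_a$ into $F_1$, by the definition of $\delta_S$. It has degree $1$, so it sends $P$ into $X^1\subset F_1$ and $c^a$ into $X^{|c^a|+1}\subset F_{|c^a|+1}$. It raises the weight of every generator, and hence of every term. ∎

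**Lemma 2** (triangular maps are invertible). *Let $Y=\prod_{p\ge0}Y_p$ and $Z=\prod_{p\ge0}Z_p$ be vector spaces, and let $\ell:Y\to Z$ be a product of isomorphisms $Y_p\to Z_p$. Suppose a map $g:Y\to Z$ satisfies*
$$g(x)_p-g(y)_p=\ell(x_p-y_p)$$
*whenever $x$ and $y$ agree in all components below $p$. Then $g$ is bijective.*

*Proof.* Let $x_{<p}$ be $x$ with the components from $p$ onward set to zero. The equation $g(x)=z$ reads $\ell(x_p)=z_p-g(x_{<p})_p$ for all $p$. This determines $x_0,x_1,\dots$ in turn. ∎

We always apply Lemma 2 in a fixed degree, with $p$ the weight.

## 3. The canonical charge

**Lemma 3.** *Let $J$ be a graded Lie algebra, $V\subset J$ a graded subalgebra, and $\tau\in J^1$. Suppose that $T=\{\tau,\cdot\}:V\to J$ is bijective. Put*
$$v=-\tfrac12T^{-1}\{\tau,\tau\},\qquad Q=\tau+v.$$
*Then $\{Q,Q\}=\{v,v\}=0$, and $J$ is acyclic for $\partial=\{Q,\cdot\}$.*

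*Proof.* By the choice of $v$, we have $\{Q,Q\}=\{v,v\}$, which lies in $V$. By the Jacobi identity,
$$T\{v,v\}=\{Q,\{Q,Q\}\}-\{v,\{v,v\}\}=0.$$
Since $T$ is injective, $\{Q,Q\}=\{v,v\}=0$.

Thus $\partial$ and $\nu=\{v,\cdot\}$ both have square zero. Since $T=\partial-\nu$ and $\nu V\subset V$, we get $\partial T=-T\nu$ on $V$. Let $x\in J$ be a cocycle, and write $x=Tu$ with $u\in V$. Then $T\nu u=-\partial x=0$. Hence $\nu u=0$, and $x=\partial u$. ∎

We now choose $\Psi$ so that the lemma applies. Define it recursively by
$$\Psi^{-1}=\text{a copy of the vector space }I,\qquad \Psi^{-n-1}=\text{a copy of the vector space }K^{-n}\quad(n\ge1).$$
This is not circular, since $K^{-n}$ involves only $\Psi^{-1},\dots,\Psi^{-n}$. The identity maps form a linear bijection $\theta:\Psi\to N$ of degree $1$. Put
$$\tau=\sum_a\theta(b_a)\,c^a\in J^1,\qquad V=\Psi[[c]]\subset J.$$

The elements of $V$ are linear in the antighosts, with scalar coefficients. They are the formal vector fields in the ghosts, so $\{V,V\}\subset V$. On $V$, the operator $\delta_\tau$ is the coefficientwise bijection $\theta:\Psi[[c]]\to N[[c]]$. By Lemmas 1 and 2, $T:V\to J$ is bijective. Lemma 3 gives
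$$Q\in J^1,\qquad\{Q,Q\}=0,\qquad (J,\partial)\text{ is acyclic}.\tag{2}$$

It remains to see that $\delta=\delta_Q$ makes $K$ a Tate resolution. By Lemma 1, $\partial$ and $\nu$ induce $\delta$ and $\delta_v$ on $X/F_1=K$, so both of these have square zero. Moreover $\delta K\subset N$ and $\delta_v\Psi\subset\Psi$, and $\delta-\delta_v$ restricts to the bijection $\theta:\Psi\to N$. The second paragraph of the proof of Lemma 3 now applies with $(N,\Psi,\delta,\delta_v)$ in place of $(J,V,\partial,\nu)$. It shows that $N$ is acyclic.

No choice has been made, since $\tau$ is just the map $\theta$ regarded as an element of $\mathrm{Hom}(\Lambda\Psi,K)$.

## 4. A prescribed resolution

Let $(K,\delta)$ be any Tate resolution, and put $Q_0=\sum_a\delta(b_a)c^a\in J^1$. Choose a graded complement $U$ to the cocycles in $N$, and now put $V=U[[c]]$. Since $N$ is acyclic, $\delta:V\to J/V$ is a coefficientwise bijection. Let $V'\subset V$ and $J'\subset J$ consist of the series with at least two ghost factors in every term. For $v\in V'$ of degree $1$, the element $S=Q_0+v$ has $\delta_S=\delta$. Also $\{S,S\}\in J'$. Indeed, it lies in $J^2\subset F_2$, and by Lemma 1 its coefficient of $c^a$ is
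$$\{\{S,S\},b_a\}=2\{S,\{S,b_a\}\}\equiv2\delta^2b_a=0\pmod{F_1}.$$

Define $g:(V')^1\to(J'/V')^2$ by $g(v)=\frac12\{Q_0+v,Q_0+v\}$ modulo $V'$. Then
$$g(v)-g(w)=\{Q_0+\tfrac12(v+w),\ v-w\}\pmod{V'}.$$
By Lemma 1, Lemma 2 applies with $\ell=\delta$, so $g$ is bijective. Put $Q=Q_0+g^{-1}(0)$, so that $\{Q,Q\}\in V$. By the same two lemmas,
$$\partial=\{Q,\cdot\}:V\to J/V\quad\text{is bijective.}$$
The Jacobi identity gives $\partial\{Q,Q\}=0$, so $\{Q,Q\}=0$ by injectivity. By surjectivity, every $x\in J$ equals $\partial u+u'$ with $u,u'\in V$. If $x$ is a cocycle, then $\partial u'=0$, so $u'=0$ and $x=\partial u$. Thus (2) holds again, with $\delta_Q=\delta$.

## 5. Proof of the theorem

In both situations we have a Tate resolution and an element $Q$ satisfying (2), with $\delta_Q=\delta$. The rest is reading off coefficients. Let $i,j$ index the antighosts of degree $-1$. The elements $\phi_i=\delta b_i$ generate $I$.

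**Part 1** follows from $\{Q,Q\}=0$ and Lemma 1.

**Part 2.** The ideal $J$ is $\partial$-stable and acyclic. So $\pi:X\to X/J=C$ is a quasi-isomorphism of dg algebras. We have $C^{<0}=0$ and $C^0=A$, and
$$df=\sum_i\{\phi_i,f\}\,c^i\qquad(f\in A).\tag{3}$$
Hence $H^{<0}(X)=0$ and $H^0(X)\cong H^0(C)=A^I$.

A bracket deletes at most one ghost, and a bracket with an element of $P$ deletes none. So if $x,y\in X^0$ have ghost-free terms $f,g\in P$, then $\{x,y\}$ has ghost-free term $\{f,g\}$. The isomorphism is therefore Poisson.

**Part 3.** For $\omega\in R^q$ put
$$\rho\,\omega=\frac1{q!}\sum\omega(\phi_{i_1},\dots,\phi_{i_q})\,c^{i_1}\cdots c^{i_q}\in C.$$
This defines a map of graded algebras. It is the identity in degree $0$, and it is injective because the $\phi_i$ generate $I$.

To compare the differentials, put $\phi=\sum_i\phi_ic^i$ and write
$$Q\equiv\phi+\sum_ib_i\eta^i\pmod{F_3},$$
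with $\eta^i\in P[[c]]$ of degree $2$. Then $dc^i=\eta^i$ in $C$. By Lemma 1, the weight $2$ part of $0=\{Q,Q\}=\{\phi,\phi\}+\{Q+\phi,Q-\phi\}$ says
$$\sum_i\phi_i\eta^i=-\tfrac12\sum_{i,j}\{\phi_i,\phi_j\}\,c^ic^j.\tag{4}$$
By (3), (4) and the $A$-linearity of $\omega$,
$$
d\rho\,\omega=\frac1{q!}\sum\Big(\{\phi_{i_0},\omega(\phi_{i_1},\dots,\phi_{i_q})\}-\frac q2\,\omega(\{\phi_{i_0},\phi_{i_1}\},\phi_{i_2},\dots,\phi_{i_q})\Big)c^{i_0}\cdots c^{i_q}.
$$
This equals $\rho\,d_R\omega$. Indeed, after summing against $c^{i_0}\cdots c^{i_q}$, the $q+1$ terms of the first sum in (1) become equal, and so do the $\binom{q+1}2$ terms of the second. Thus $R$ is a dg subalgebra of $C$ containing $C^0$, and it has the same $H^0$.

Define $r:C\to R$ to be the identity in degree $0$, a linear projection onto $dA\subset R^1$ in degree $1$, and zero in higher degrees. Then $r\pi:X\to R$ is the required chain map.

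**Part 4.** Suppose $\Psi=\Psi^{-1}$. Tensor the exact sequence $K^{-2}\to K^{-1}\to I\to0$ with $A$ over $P$. The first map becomes zero, since $\delta(b_ib_j)=\phi_ib_j-\phi_jb_i$. So the $\phi_i$ form an $A$-basis of $I/I^2$. The $c^i$ are the only ghosts, so $\rho$ is bijective. ∎

For $P=C^\infty(W)$, the complex $R$ is Stasheff's complex of longitudinal forms, so part 4 is his Theorem 4.2. Concretely, suppose $W$ is symplectic and $0$ is a regular value of $(\phi_1,\dots,\phi_m)$. On the constraint locus, the vector fields $\{\phi_i,\cdot\}$ frame the tangent bundle of the characteristic foliation. Formula (1) is then Cartan's formula for the exterior derivative along the leaves.

## 6. The wording of the original statement

The theorem cannot be strengthened to the literal phrase "map of dg Poisson algebras $X\to R$", for two reasons.

**The bracket.** We have $\pi(b_a)=0$ but $\pi\{c^a,b_a\}=1$. So if $0\ne I\ne P$, no bracket on the target makes the map Poisson on cochains. This applies even to regular ideals.

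**The product, for non-regular ideals.** The map described in [St] is $\pi$ followed by a map $r:C\to R$ that is the identity on $A$. In general no such $r$ is a map of dg algebras.

Take $P=k[x,y]$ with $\{x,y\}=1$, and the first class ideal $I=(x,y)^2$. Every $\omega\in R^1$ satisfies
$$y\,\omega(x^2)=x\,\omega(xy),\qquad y\,\omega(xy)=x\,\omega(y^2)$$
in $A=k\oplus kx\oplus ky$. So the values of $\omega$ have no constant term, and $x\omega=y\omega=0$.

Since $\{I,y\}\subset(x,y)$, formula (3) gives $dy\in xC^1+yC^1$. A multiplicative $r$ would therefore have $r(dy)=0$. But $(d_Ry)(x^2)=2x\ne0$ in $A$, so $r$ would not be a chain map.

For a general ideal, the multiplicative comparison is therefore the pair of dg algebra maps $X\to C\leftarrow R$ given by parts 2 and 3.
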